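\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Heis}{\mathbb H}
\newcommand{\Symb}{\mathscr S}
\newcommand{\Sbar}{\overline{\mathscr S}}
\newcommand{\Alg}{\mathscr A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\Tsf}{\mathsf T}
\newcommand{\Ahat}{\widehat A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Index}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
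\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The equivariant Heisenberg index theorem]
{A short proof of the equivariant index theorem for the Heisenberg calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorokhovsky and van Erp found a fixed-point formula for the equivariant
index of a Heisenberg elliptic operator on a closed contact manifold.
We deduce it directly from the Atiyah--Segal--Singer formula and the Thom
isomorphism. From the horizontal Dirac operator we build one explicit
operator of order zero. Two straight-line homotopies through this operator
identify the Szeg\H{o} class with the Dirac class, and its symbol yields the
generators of the $K$-theory of the symbol algebra. The proof uses no
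deformation between the classical and Heisenberg calculi, no cyclic
homology, and no previous index theorem for Toeplitz operators.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{GvE}, Gorokhovsky and van Erp express the equivariant index of a
Heisenberg elliptic operator as an integral over the fixed-point set.
This paper gives a short proof of their theorem, in its full generality.

\subsection{The index problem}
Throughout, $M$ is a closed manifold of dimension $2n+1$ with contact form
$\alpha$, contact bundle $H=\ker\alpha$ and Reeb field $T$.
The Heisenberg calculus \cite{FS,BG} counts a derivative along $H$ once and a
derivative along $T$ twice. We write $\Symb$ for its noncommutative algebra
of principal symbols of order zero. Operators with invertible symbol are
called \emph{Heisenberg elliptic}. They are Fredholm, although in general
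they are not elliptic.

The basic examples are the Toeplitz operators, whose index was found by
Boutet de Monvel \cite{Bo}. For the boundary of a complex domain, Baum,
Douglas and Taylor \cite{BDT} explained his formula by showing that the
Szeg\H{o} projection and the Dirac operator have the same $K$-homology class.
After work of Epstein and Melrose \cite{EM}, general Heisenberg elliptic
operators were treated by $K$-theory in \cite{vE,BvE} and by a local formula
in \cite{GvE20}. The equivariant equality of the Szeg\H{o} and Dirac classes
is the main theorem of \cite{GvE26}. Versions for families and for groupoid
actions are in \cite{CR,DGMR}. These last three papers pass from classical
symbols to Heisenberg symbols by a deformation.

\subsection{The main theorem}
Let a compact Lie group $G$ act on $M$, preserving $\alpha$. Choose an
invariant complex structure $J$ on $H$ compatible with $\omega=d\alpha|_H$,
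and an invariant unitary connection $\nabla$, with curvature $\theta$, on the
resulting Hermitian bundle $H^{1,0}$.

Over the fixed-point set $M^\gamma$ of $\gamma\in G$ we have
$H^{1,0}=H^\gamma\oplus N$, where $H^\gamma=\ker(1-\gamma)$ and $N$ is the
normal bundle. Let $r$ be the complex rank of $H^\gamma$. Denote by
$e^{i\vartheta_j}$, $0<\vartheta_j<2\pi$, the eigenvalues of $\gamma$ on $N$,
and by $x_j$ the corresponding Chern roots. The numbers $r$ and $\vartheta_j$
are locally constant. Put
\[
\Delta_\gamma(N)=\prod_j
 \bigl(e^{(i\vartheta_j+x_j)/2}-e^{-(i\vartheta_j+x_j)/2}\bigr).
\]
An invertible invariant symbol $\sigma$ has a character $\chi_\gamma(\sigma)$.
It is an odd form on $M^\gamma$, given by an explicit expression in $\sigma$,
$\nabla$ and $\theta$, which we recall in Definition~\ref{def:chi}.

\begin{theorem}[{\cite[Theorem 1.1]{GvE}}]\label{thm:main}
If $P$ is a $G$-equivariant Heisenberg elliptic operator of order zero on a
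$G$-equivariant Hermitian vector bundle over $M$, then for all $\gamma\in G$
\[
\Tr\bigl(\gamma\,|\,\Ind_G P\bigr)=\int_{M^\gamma}
\chi_\gamma(\sigma_H(P))\wedge\Ahat(M^\gamma)\wedge\frac1{\Delta_\gamma(N)}.
\]
The components of $M^\gamma$ are oriented by $\alpha\wedge(d\alpha)^r$.
\end{theorem}

\subsection{The horizontal Dirac operator}\label{sec:idea}
The Spin$^c$ Dirac operator of $M$ has the form $D=B+\epsilon A$. Here $B$
differentiates along $H$, $A=-i\nabla_T$, and $\epsilon$ is the parity on
$\Lambda^\bullet H^{1,0}$. The new ingredient of our proof is the Heisenberg
operator of order zero
\[
F_1=LBL+\epsilon L^2AL^2,\qquad L=(1+B^4+A^2)^{-1/8}.
\]
Its anticommutator with $D$ is a sum of squares, up to a bounded error:
\[
DF_1+F_1D=2BL^2B+2AL^4A+\text{bounded}.
\]
It follows that the segment from $\sign D$ to $F_1$ consists of Fredholm
operators, even though its endpoints lie in different calculi. A second
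segment, inside the Heisenberg calculus, leads from $F_1$ to the Szeg\H{o}
class.

The use of a positive anticommutator to produce a homotopy is due to Connes
and Skandalis \cite{CS}, and for unbounded operators to Kucerovsky \cite{Ku}.
The symbol of $B$ is the supersymmetric harmonic oscillator. Its spectrum is
classical \cite{FS}, and it also underlies the deformation in \cite{GvE26}.

\subsection{The proof}
We keep the plan of \cite{GvE20,GvE}: both sides of the formula are
homomorphisms on $K_1^G(\Symb)$, and they are compared on generators.
In \cite{GvE} this plan rests on three substantial results from other
papers. Each is replaced here by a direct argument.
\begin{enumerate}
\item The Toeplitz index theorem of \cite{GvE26} is replaced by the two
segments of Section~\ref{sec:idea}.
\item The generators are found in \cite{GvE} from an equivariant form of the
isomorphism $K_1(\Symb)\cong K^1(S^*M)$ of \cite{BvE,GvE20}. We need only one
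value of one connecting map, which is read off from the symbol of $B$.
\item The homotopy invariance of $\chi_\gamma$ is obtained in \cite{GvE} from
the cyclic theory of generalized cycles. We observe that $\chi_\gamma$ is a
transgression form in the sense of Quillen \cite{Qu}.
\end{enumerate}
The definition of $\chi_\gamma$, the cutoff argument in Lemma~\ref{lem:trace}
and the calculation in Proposition~\ref{prop:values} are due to Gorokhovsky
and van Erp, and we include their proofs. What we assume is the
Atiyah--Segal--Singer formula, basic equivariant $K$-theory including the
Thom isomorphism, and the standard properties of the calculus stated in
Section~\ref{sec:symbols}.

\subsection{Outline of the paper}
Section~\ref{sec:symbols} fixes conventions, which agree with those of
\cite{GvE}. Section~\ref{sec:character} treats the right-hand side of the
formula. The operator $F_1$ is studied in Section~\ref{sec:dirac} and applied
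to Toeplitz operators in Section~\ref{sec:toeplitz}.
Section~\ref{sec:proof} finds the generators and concludes.

\section{Symbols as distributions}\label{sec:symbols}

This section is a review. General references are \cite{BG,CGGP,Po}.

\subsection{The Heisenberg group}
Let $V$ be a Hermitian space of complex dimension $n$, with symplectic form
$\omega$ normalized by $\omega(v,Jv)=|v|^2$. The group $\Heis=V\times\RR$ has
the product
\[
(z,t)(z',t')=\bigl(z+z',\,t+t'-\tfrac12\omega(z,z')\bigr)
\]
and carries Lebesgue measure. For $j\ge0$ let $\cR^j$ be the space of
distributions on $\Heis$ that are smooth off the origin and homogeneous of
degree $-2n-2-j$ under $(z,t)\mapsto(\lambda z,\lambda^2t)$.
Convolution maps $\cR^j\times\cR^l$ to $\cR^{j+l}$. If $\phi\in C_c^\infty$
equals $1$ near the origin, then $k_1*k_2-\phi k_1*\phi k_2$ is smooth.

Put $\Tsf=-\partial_t\delta\in\cR^2$, and
$\mathsf v=-\partial_v\delta\in\cR^1$ for $v\in V$.
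Then $\Tsf$ is central, $\Tsf*k=-\partial_tk$, and the group law gives
\begin{equation}\label{eq:leftright}
\mathsf v*k+k*\mathsf v=-2\partial_vk,\qquad
\mathsf v*k-k*\mathsf v=\omega(v,z)\,\partial_tk .
\end{equation}
For a unitary basis $w_1,\dots,w_n$, the elements
$a_j=\mathsf w_j+i\,\mathsf{Jw}_j$ satisfy
\begin{equation}\label{eq:ccr}
[a_j,a_l]=0,\qquad [a_j,a_l^*]=-2i\delta_{jl}\Tsf,\qquad
\mathsf w_j^2+(\mathsf{Jw}_j)^2=i\Tsf-a_j^*a_j .
\end{equation}

Up to dilation, the nontrivial irreducible unitary representations of
$\Heis$ are the characters $e^{i\xi(z)}$ with $|\xi|=1$ and the two Fock
representations $\pi_\pm$ with $\pi_\pm(\Tsf)=\pm i$. The annihilation
operators are $\pi_+(a_j)$ and $\pi_-(a_j^*)$. The sum $\pi_+\oplus\pi_-$ is
injective on each $\cR^j$.

The \emph{Szeg\H{o} symbol} $S\in\cR^0$ is the vacuum projection in $\pi_+$
and zero in $\pi_-$. It is $U(V)$-invariant, and $a_jS=Sa_j^*=0$.
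By Fourier inversion, $S$ is given off the origin by the Cauchy--Szeg\H{o}
kernel
\begin{equation}\label{eq:szego}
S(z,t)=\int_0^\infty e^{-y(|z|^2/4+it)}\frac{y^n\,dy}{(2\pi)^{n+1}}
=\frac{n!}{(2\pi)^{n+1}}\Bigl(\frac{|z|^2}4+it\Bigr)^{-n-1}.
\end{equation}

\subsection{Heisenberg symbols}
We use the following three facts, with $V=H^{1,0}_x$ at $x\in M$.
They hold with coefficients in a vector bundle.

\begin{itemize}
\item[(H1)] There are spaces $\Psi_H^m$ of operators of order $m\in\RR$, and
orders add under composition. Operators of order zero are bounded on $L^2$,
and those of negative order are compact. The principal symbol map $\sigma_H$
is surjective, has kernel $\Psi_H^{m-1}$, and preserves products and
adjoints. For $m\ge0$ a symbol is a smooth section of the bundle with fibers
$\cR^m$. A function $g$, a section $v$ of $H$ and the Reeb field have symbols
$g\delta$, $\mathsf v$ and $\Tsf$. Symbols of any order act on the smooth
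vectors of the representations above, by bounded operators if $m\le0$.

\item[(H2)] Let $\mathcal L\ge1$ be a formally self-adjoint differential
operator of even Heisenberg order $m>0$ whose symbol is injective on the
smooth vectors of each of these representations. Then $\mathcal L$ is
essentially self-adjoint and $\mathcal L^s\in\Psi_H^{ms}$ for all $s\in\RR$
\cite[Lemma 1 and Theorem 2]{DH}.

\item[(H3)] Let $\Sbar$ be the $C^*$-completion of the Fr\'echet algebra
$\Symb$ in the representations $\pi_\pm$. A matrix over $\Symb$ that is
invertible over $\Sbar$ is invertible over $\Symb$. Evaluation in the
characters gives an exact sequence
\[
0\to\cK_+\oplus\cK_-\to\Sbar\to C(S^*H)\to0,
\]
where $S^*H$ is the sphere bundle of $H^*$, and $\cK_\pm$ is the algebra of
continuous families of compact operators on the Fock spaces of $\pi_\pm$
(see \cite[Section 8 and Appendix]{GvE20}).
\end{itemize}

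Below, $W$ denotes a finite-dimensional unitary representation of $G$.
By (H3) and averaging over $G$, each class in $K_1^G(\Sbar)$ is represented
by an invertible $\sigma\in(\Symb\otimes\End W)^G$. After stabilization, two
representatives of a class are joined by a polygonal path of such elements,
and inversion is smooth along each edge. The path lifts to a polygonal path
of equivariant Fredholm operators, so we have a homomorphism
\[
\Ind_G:K_1^G(\Sbar)\to R(G).
\]
If $P$ acts on a bundle $E$, we embed $E$ equivariantly in some $M\times W$
and extend $P$ by the identity on the complement. This preserves the index.
As in \cite{GvE}, the expression $\chi_\gamma(\sigma_H(P))$ refers to the
symbol of the extended operator.

\section{The character map}\label{sec:character}

In this section we recall the character $\chi_\gamma$, show that it is
defined on $K$-theory, and evaluate it on two kinds of symbols.

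\subsection{Curvature}
Invert the central element $\Tsf$ formally, and let
$\Alg=\bigcup_{j\ge0}\Tsf^{-j}\cR^{2j}$. For $v\in V$ put
$Y_v=\omega(\,\cdot\,,v)v$. Since $v^2\mapsto Y_v$ identifies the symmetric
square of $V$ with $\mathfrak{sp}(V)$, there is an equivariant linear map
\[
\nu:\mathfrak{sp}(V)\to\Alg,\qquad \nu(Y_v)=\tfrac12\Tsf^{-1}\mathsf v^2 .
\]
Composing the two operations in \eqref{eq:leftright} gives
$[\nu(Y_v),k]=\omega(v,z)\partial_vk$. Thus $[\nu(Y),k]=-\partial_{Yz}k$,
which is the natural action of $Y$ on $k$.
On the bundle over $M$ with fibers $\Alg$, the induced connection and the
$2$-form $\Theta=\nu(\theta)$ therefore satisfy
\begin{equation}\label{eq:curved}
\nabla^2=[\Theta,\,\cdot\,],\qquad \nabla\Theta=\nu(\nabla\theta)=0 .
\end{equation}

\subsection{Orbital traces}
At a point of $M^\gamma$, the element $\gamma$ acts on $\Heis$ by
$(z,t)\mapsto(\gamma z,t)$, and on distributions by
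$k^\gamma=k\circ\gamma^{-1}$. Twisted conjugation
$h\mapsto h_0h\gamma(h_0)^{-1}$ by $h_0=(w,s)$ takes $(0,c)$ to
$((1-\gamma)w,\,c+\frac12\omega(w,\gamma w))$. In unitary coordinates on $N$
that diagonalize $\gamma$, the orbit of $(0,c)$ is therefore
\[
\Gamma_c=\{(z,c+q(z)):z\in N\},\qquad
q(z)=\tfrac14\sum_j\cot(\vartheta_j/2)\,|z_j|^2 .
\]
The measure $dz$ on $\Gamma_c$ is invariant under $\gamma$, and also under
twisted conjugation, which translates $z$. For $c\ne0$ the orbit misses the
origin, and we put
\[
O_c(k)=\int_Nk(z,c+q(z))\,dz .
\]
For $k\in\cR^{2j}$ the integrand is $O(|z|^{-2n-2})$, so the integral
converges. Rescaling $z$ shows that $O_c(k)$ is positively homogeneous in $c$
of degree $-r-j-1$. Hence
$O_c(\Tsf*k)=-\partial_cO_c(k)=(r+j+1)c^{-1}O_c(k)$, and
\[
\tau_c(\Tsf^{-j}k)=\frac{r!\,c^j}{(r+j)!}\,O_c(k)
\]
is a well-defined functional on $\Alg$.

\begin{lemma}\label{lem:trace}
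For $c\neq0$ and $k_1,k_2\in\Alg$ we have
$\tau_c(k_1k_2)=\tau_c(k_2k_1^\gamma)$.
\end{lemma}

\begin{proof}
Write $\{k_1,k_2\}=k_1*k_2-k_2*k_1^\gamma$. We must show that
$O_c\{k_1,k_2\}=0$ for $k_1\in\cR^{2j}$ and $k_2\in\cR^{2l}$.

Consider first compactly supported distributions $k_1,k_2$ that are smooth
off the origin. If $k_2$ is smooth, then
\[
\{k_1,k_2\}(h)=\int k_1(h_0)
 \bigl(k_2(h_0^{-1}h)-k_2(h\gamma(h_0)^{-1})\bigr)\,dh_0,
\]
and the integral over $h\in\Gamma_c$ vanishes by invariance of the measure.
The case of smooth $k_1$ follows, because
$\{k_1,k_2\}+\{k_2,k_1^\gamma\}=k_1*k_2-(k_1*k_2)^\gamma$.
If both are supported close to the origin, then $\{k_1,k_2\}$ vanishes on
$\Gamma_c$. By bilinearity these three cases give $O_c\{k_1,k_2\}=0$.

Now let $k_1,k_2$ be homogeneous, and let $\phi$ be a $\gamma$-invariant
cutoff. The difference $\{k_1,k_2\}-\{\phi k_1,\phi k_2\}$ is smooth on
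$\Heis$ and is $O(|z|^{-2n-2})$ at infinity. So $O_c\{k_1,k_2\}$ stays bounded
as $c\to0$. It is homogeneous in $c$ of negative degree, hence zero.
\end{proof}

On $\Alg\otimes\End W$ define
\[
\Tr_\gamma(k\otimes m)=\kappa_\gamma\frac{(2\pi i)^{r+1}}{2\,r!}
\bigl(\tau_1(k)-(-1)^r\tau_{-1}(k)\bigr)\tr(m\gamma),
\qquad \kappa_\gamma=\prod_j\frac{i}{2\sin(\vartheta_j/2)} .
\]
The functional $m\mapsto\tr(m\gamma)$ satisfies the same twisted identity as
$\tau_c$, with $m^\gamma=\gamma m\gamma^{-1}$. Hence $\Tr_\gamma$ is a graded
trace on the algebra $\Omega$ of forms on $M^\gamma$ with values in
$(\Alg\otimes\End W)^\gamma$. Parallel transport along $M^\gamma$ is unitary
and commutes with $\gamma$, so it preserves the orbits $\Gamma_c$ and their
measures. Therefore
\begin{equation}\label{eq:closed}
d\circ\Tr_\gamma=\Tr_\gamma\circ\nabla .
\end{equation}

\subsection{The character on equivariant $K$-theory}

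\begin{definition}[\cite{GvE}]\label{def:chi}
For invertible $\sigma\in(\Symb\otimes\End W)^G$, let
\begin{multline*}
\chi_\gamma(\sigma)=\sum_{l\ge0}\ \sum_{i_0,\dots,i_{2l+1}\ge0}
\Bigl(\frac{-1}{2\pi i}\Bigr)^{I+l+1}\frac{l!}{(I+2l+1)!}\\
\Tr_\gamma\bigl(\sigma^{-1}\Theta^{i_0}\nabla(\sigma)\Theta^{i_1}
\nabla(\sigma^{-1})\cdots\nabla(\sigma)\Theta^{i_{2l+1}}\bigr),
\end{multline*}
where $I=i_0+\dots+i_{2l+1}$.
\end{definition}

\begin{proposition}\label{prop:hom}
The form $\chi_\gamma(\sigma)$ is closed, and its class defines a
homomorphism $K_1^G(\Sbar)\to H^{\mathrm{odd}}(M^\gamma;\CC)$.
\end{proposition}

\begin{proof}
Take the graded tensor product of $\Omega$ with the $2\times2$ matrices,
where the matrix units $E_{12}$ and $E_{21}$ are odd. Let $\Str$ be the
product of $\Tr_\gamma$ with the matrix supertrace. For $t\ge0$ put
\[
Z_t=\sigma E_{21}+t\sigma^{-1}E_{12},\qquad
R_t=\Theta+\nabla Z_t+Z_t^2 .
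\]
Since $Z_t^2=t$, the exponential $e^{-R_t}$ is $e^{-t}$ times a polynomial
in $t$. We have $\dot R_t=\nabla\dot Z_t+[Z_t,\dot Z_t]$, and
\eqref{eq:curved} gives $\nabla R_t+[Z_t,R_t]=0$. Together with
\eqref{eq:closed}, these yield the transgression formula
\[
\frac{d}{dt}\Str(e^{-R_t})=-d\Str(\dot Z_te^{-R_t}).
\]
Now $\Str(e^{-R_t})$ tends to $0$ as $t\to\infty$. It also vanishes at $t=0$,
where $e^{-R_0}$ is triangular with equal diagonal entries. Thus the form
\[
\int_0^\infty\Str(\dot Z_te^{-R_t})\,dt
=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_0^\infty
\Str\bigl(\sigma^{-1}E_{12}(\Theta+\nabla Z_t)^j\bigr)e^{-t}\,dt
\]
is closed.

Expand the power. A word contributes only if, apart from $I$ factors $\Theta$,
it consists of $l+1$ factors $\nabla(\sigma)E_{21}$ alternating with $l$
factors $t\nabla(\sigma^{-1})E_{12}$. Then $j=I+2l+1$. Moving each $E_{12}$
past the next $\nabla(\sigma)$ gives the sign $(-1)^{l+1}$, and the integral
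in $t$ gives $l!$. The word thus has coefficient $(-1)^{I+l}l!/(I+2l+1)!$ and
degree $2(I+l)+1$. So in degree $2p+1$ our closed form equals
$-(2\pi i)^{p+1}\chi_\gamma(\sigma)$.

The same argument on $M^\gamma\times[0,1]$ shows that the class of
$\chi_\gamma(\sigma)$ is constant along smooth paths. Finally, $\chi_\gamma$
is additive for direct sums, is unchanged by isomorphisms of $W$, and
vanishes on the identity.
\end{proof}

\subsection{Multiplication symbols and Toeplitz symbols}
For a smooth equivariant map $f:M\to GL(W)$ put
\begin{gather*}
\sigma_f=S\otimes f+(1-S)\otimes1,\\
\ch_\gamma(f)=-\sum_{l\ge0}\frac{l!}{(2l+1)!\,(2\pi i)^{l+1}}
\tr\bigl((f^{-1}df)^{2l+1}\gamma\bigr).
\end{gather*}

\begin{proposition}\label{prop:values}
For smooth equivariant maps $f,g:M\to GL(W)$,
\[
\chi_\gamma(g)=0,\qquad
\chi_\gamma(\sigma_f)=\ch_\gamma(f)\wedge
e^{c_1(H^{1,0})/2}\prod_je^{i\vartheta_j/2},
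\]
where $c_1(H^{1,0})=\frac{i}{2\pi}\tr\theta$.
\end{proposition}

\begin{proof}
Every distribution that occurs in $\chi_\gamma(g)$ is supported at the
origin, which does not lie on $\Gamma_{\pm1}$. This proves the first formula.

Next we compute $\Tr_\gamma(S)$. On $\Gamma_c$ we have
\[
\frac{|z|^2}4+it=ic+\sum_j\frac{|z_j|^2}{2(1-e^{i\vartheta_j})}.
\]
Replace $ic$ by $\zeta$ with $\operatorname{Re}\zeta>0$, and integrate
\eqref{eq:szego} over $N$ before integrating in $y$. The Gaussian integral is
$(2\pi/y)^{n-r}\prod_j(1-e^{i\vartheta_j})$, so the result is
$r!\,(2\pi\zeta)^{-r-1}\prod_j(1-e^{i\vartheta_j})$. By dominated convergence
in $z$, its value at $\zeta=ic$ is $\tau_c(S)$. Hence
\[
\Tr_\gamma(S)=\kappa_\gamma\prod_j(1-e^{i\vartheta_j})
=\prod_je^{i\vartheta_j/2}.
\]

Let $Y\in\mathfrak u(V)$, and choose a unitary basis with
$Yw_j=i\lambda_jw_j$. Then $Y=\sum\lambda_j(Y_{w_j}+Y_{Jw_j})$, and
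\eqref{eq:ccr} gives
$\nu(Y)=\frac12\tr Y-\frac12\Tsf^{-1}\sum\lambda_ja_j^*a_j$.
Therefore $\Theta S=S\Theta=\frac12(\tr\theta)S$. Since also $\nabla S=0$,
each word in Definition~\ref{def:chi} for $\sigma=\sigma_f$ equals
\[
(-1)^l\bigl(\tfrac12\tr\theta\bigr)^I\,S\otimes(f^{-1}df)^{2l+1}.
\]
There are $\binom{I+2l+1}{I}$ words with given $I$ and $l$. Their sum is the
second formula.
\end{proof}

\section{The horizontal Dirac operator}\label{sec:dirac}

In this section we construct $F_1$ and prove its two properties.
All operators are $G$-invariant, and adjoints refer to the volume form
$\alpha\wedge(d\alpha)^n$.

\subsection{The symbol of $B$}
Let $\Lambda=\Lambda^\bullet H^{1,0}$, and let $\epsilon=(-1)^p$ on
$\Lambda^p$. Write $e(v)$ for exterior multiplication by $v$, and put
$\cl(v)=e(v)-e(v)^*$. Let $B$ be the formally self-adjoint part of
$\sum\cl(v_j)\nabla_{v_j}$, where $v_1,\dots,v_{2n}$ is an orthonormal frame
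of $H$. The operator $A=-i\nabla_T$ is formally self-adjoint because the Reeb
flow preserves volume. Note that $\epsilon$ anticommutes with $B$ and commutes
with $A$. The operator
\[
D=B+\epsilon A
\]
is elliptic in the classical sense. We add a real constant to $D$ to make it
invertible.

The symbol of $A$ is central, and equals $\pm1$ in $\pi_\pm$.
With $e_j=e(w_j)$,
\[
\sigma_H(B)=\sum_j(a_je_j+a_j^*e_j^*),\qquad
\sigma_H(B)^2=\sum_j(a_ja_j^*\,e_je_j^*+a_j^*a_j\,e_j^*e_j).
\]
In the character $\xi$ the symbol of $B$ is $i\cl(\xi)$, whose square is
$|\xi|^2$. By \eqref{eq:ccr}, the operators $b_\pm=\pi_\pm(\sigma_H(B))$
satisfy, on $\Lambda^p$,
\[
b_+^2=\sum_j\pi_+(a_j^*a_j)+2p,\qquad
b_-^2=\sum_j\pi_-(a_ja_j^*)+2(n-p).
\]
Each sum is twice the number operator of the Fock space. So the spectrum of
$b_\pm^2$ lies in $\{0,2,4,\dots\}$, and
\begin{equation}\label{eq:kernels}
\ker b_+=\text{vacuum}\otimes\Lambda^0,\qquad
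\ker b_-=\text{vacuum}\otimes\Lambda^n .
\end{equation}
Let $p_\pm\in\cK_\pm\otimes_{C(M)}\End\Lambda$ be the projections onto these
kernels. Thus $p_+$ is $S$ on $\Lambda^0$ and zero in the other degrees.

\subsection{An operator of order zero}
By the above, (H2) applies to $1+B^4+A^2$. Put
\[
L=(1+B^4+A^2)^{-1/8}\in\Psi_H^{-1/2},\qquad
F_1=LBL+\epsilon L^2AL^2\in\Psi_H^0 .
\]
The operator $L$ commutes with $\epsilon$, and $F_1$ is self-adjoint.
Since $L$ is the square of a self-adjoint operator in the calculus,
$\pi_\pm(\sigma_H(L))$ is positive. Its eighth power is $(1+b_\pm^4)^{-1}$, so
it equals $(1+b_\pm^4)^{-1/8}$. In particular the symbols of $A$, $B$ and $L$
commute with each other, and
\begin{equation}\label{eq:beta}
\begin{gathered}
\pi_\pm(\sigma_H(F_1))=\beta_\pm\pm\epsilon(1+b_\pm^4)^{-1/2},\\
\beta_\pm=\pi_\pm(\sigma_H(LBL))=b_\pm(1+b_\pm^4)^{-1/4}.
\end{gathered}
\end{equation}
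On $(\ker b_\pm)^\perp$ we have $b_\pm^2\ge2$, hence $\beta_\pm^2\ge2/\sqrt5$.

\begin{lemma}\label{lem:segment}
The symbol $(1-t)\sigma_H(F_1)+t(2p_+-\epsilon)$ is invertible for
$0\le t\le1$.
\end{lemma}

\begin{proof}
We have $(2p_+-\epsilon)^2=1$, so let $t<1$. Apply $\pi_\pm$. Both endpoints
of the segment equal $1$ on $\ker b_+$, and both equal $-\epsilon$ on
$\ker b_-$. On $(\ker b_\pm)^\perp$ the symbol is
$(1-t)\beta_\pm+\epsilon h$, where $h$ is a real function of $b_\pm^2$.
These two terms anticommute, so the square is at least $2(1-t)^2/\sqrt5$.
Now use (H3).
\end{proof}

\begin{lemma}\label{lem:positive}
There is a constant $C$ such that $DF_1+F_1D\ge-C$ on smooth sections.
\end{lemma}

\begin{proof}
First, $[A,\Psi_H^m]\subset\Psi_H^m$. Indeed, a Darboux chart identifies an
open set of $M$ with one of $\Heis$, and $T$ with the central vector field
$\partial_t$. There an operator of the calculus has the form
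$\psi\mapsto\int k(x,h)\psi(xh)\,dh$. Its commutator with $\partial_t$ is
obtained by differentiating $k$ in $x$, which does not raise the order.

Write $\equiv$ for equality modulo $\Psi_H^0$, and put $U=LBL$ and
$U'=L^2AL^2$. Then
\[
DF_1+F_1D\equiv(BU+UB)+\epsilon[U',B]+\epsilon[A,U]+(AU'+U'A).
\]
The first two terms have order $1$. Since the symbols of $A$, $B$ and $L$
commute, $BU+UB\equiv2BL^2B$ and $[U',B]\equiv0$. By the first paragraph,
$[A,U]\equiv0$ and $[A,L^2]\in\Psi_H^{-1}$. Hence
\[
AU'+U'A=2AL^4A+AL^2[A,L^2]-[A,L^2]L^2A\equiv2AL^4A .
\]
Thus $DF_1+F_1D\equiv2(LB)^*(LB)+2(L^2A)^*(L^2A)$.
\end{proof}

\section{Toeplitz operators}\label{sec:toeplitz}

We now compute $\Ind_G[\sigma_f]$, the index of the Toeplitz operator of $f$.

\subsection{From the Dirac operator to the Szeg\H{o} symbol}
Call a bounded operator $F$ on $L^2(M,\Lambda)$ \emph{admissible} if it is
self-adjoint, $G$-invariant and Fredholm, and commutes with $C(M)$ modulo
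compact operators. If $\Pi$ is its positive spectral projection, put
\[
\langle F,f\rangle=\Ind_G(f\Pi+1-\Pi),
\]
where the operator acts on $L^2(M,\Lambda)\otimes W$. Along a norm-continuous
path of admissible operators, $\Pi$ varies continuously in the Calkin algebra.
So $\langle F,f\rangle$ is constant along the path. The classical
pseudodifferential operator $F_0=\sign D$ is admissible.

\begin{proposition}\label{prop:homotopy}
$\Ind_G[\sigma_f]=\langle F_0,f\rangle$.
\end{proposition}

\begin{proof}
Choose an invariant self-adjoint $F_2\in\Psi_H^0$ with symbol
$2p_+-\epsilon$. Its positive projection is $(1+F_2)/2$ modulo compact
operators. Thus $f\Pi+1-\Pi$ is a compact perturbation of an operator with
symbol $\sigma_f$ on $\Lambda^0$, $f$ in odd degrees, and $1$ in the remaining
degrees. Hence $\langle F_2,f\rangle=\Ind_G[\sigma_f]$. By
Lemma~\ref{lem:segment}, the segment from $F_1$ to $F_2$ is admissible.

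It remains to show that the segment from $F_0$ to $F_1$ consists of Fredholm
operators. For a smooth section $\psi$ and $\mu\in\RR$, put
$\varphi=(D-i\mu)^{-1}\psi$. Since $\langle F_1\varphi,\varphi\rangle$ is real,
Lemma~\ref{lem:positive} gives
\[
2\operatorname{Re}\langle F_1(D-i\mu)^{-1}\psi,\psi\rangle
=2\operatorname{Re}\langle F_1\varphi,D\varphi\rangle
\ge-C\langle(D^2+\mu^2)^{-1}\psi,\psi\rangle .
\]
Apply $\frac1\pi\int_{-R}^Rd\mu$ and let $R\to\infty$. By the spectral theorem,
the integrals of $(D-i\mu)^{-1}$ and $(D^2+\mu^2)^{-1}$ converge strongly to
$F_0$ and $|D|^{-1}$. Therefore
\[
F_0F_1+F_1F_0\ge-C|D|^{-1}.
\]
The right-hand side is compact, so in the Calkin algebra
\[
\bigl((1-t)F_0+tF_1\bigr)^2\ge(1-t)^2+t^2F_1^2 .
\]
This is invertible for $0\le t\le1$, because $F_1$ is Fredholm.
\end{proof}

\begin{remark}
The two segments are operator homotopies. They therefore also prove the
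equality of the Dirac and Szeg\H{o} classes in $K_1^G(M)$, which is
\cite[Theorem 1]{GvE26}.
\end{remark}

\subsection{The fixed-point integrand}
We use the Atiyah--Segal--Singer formula in the following form
\cite{AS2,AS3}; see also \cite{Du}. Let $X$ be a closed almost Hermitian
$G$-manifold and $E$ an equivariant vector bundle. The Dolbeault--Dirac
operator $\mathcal D_E=\sum\cl(v_j)\nabla_{v_j}$, from
$\Lambda^{\mathrm{ev}}T^{1,0}X\otimes E$ to
$\Lambda^{\mathrm{odd}}T^{1,0}X\otimes E$, satisfies
\begin{equation}\label{eq:ASS}
\Tr(\gamma\,|\,\Ind_G\mathcal D_E)=\int_{X^\gamma}
\frac{\ch_\gamma(E)\wedge\Td(X^\gamma)}{\prod_j(1-e^{-i\vartheta_j-x_j})}.
\end{equation}
Here $\vartheta_j$ and $x_j$ refer to the normal bundle of $X^\gamma$, and
$\ch_\gamma(E)=\tr(\gamma\exp(\frac i{2\pi}\theta_E))$ for the curvature
$\theta_E$ of an invariant connection.

The passage from \eqref{eq:ASS} to odd dimensions is classical (compare
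\cite{BW}). We include it in order to fix the signs.

\begin{proposition}\label{prop:odd}
For every $\gamma\in G$,
\[
\Tr\bigl(\gamma\,|\,\langle F_0,f\rangle\bigr)=\int_{M^\gamma}
\frac{\ch_\gamma(f)\wedge\Td(H^\gamma)}{\prod_j(1-e^{-i\vartheta_j-x_j})}.
\]
\end{proposition}

\begin{proof}
Let $X=(\RR/\ZZ)\times M$, with circle coordinate $s$ and $J\partial_s=T$.
Let $E$ be the bundle whose sections are the $W$-valued functions on
$\RR\times M$ with $\psi(s)=f\psi(s+1)$. Identify
\[
\Lambda^{\mathrm{ev}}T^{1,0}X
=\Lambda^{\mathrm{ev}}\oplus(\partial_s\wedge\Lambda^{\mathrm{odd}})
\cong\Lambda .
\]
Then $\cl(\partial_s)\cl(T)$ becomes $-i\epsilon$, and
$\cl(\partial_s)\cl(v)$ becomes $\cl(v)$ for $v\in H$. So, up to terms of
order zero, $\mathcal D_E=\cl(\partial_s)(\partial_s-D)$.

On the Sobolev space $\mathcal H^1([0,1]\times M,\Lambda\otimes W)$ consider
the two maps
\[
\Phi\psi=(\partial_s-D)\psi\in L^2,\qquad
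\Phi'\psi=\psi(0)-f\psi(1)\in\mathcal H^{1/2}(M).
\]
The first is surjective because $\partial_s-D$ is invertible on $\RR\times M$,
and the second by the trace theorem. Hence $\Phi|_{\ker\Phi'}$ and
$\Phi'|_{\ker\Phi}$ have the same kernel and the same cokernel, the latter
being $\mathcal H^1/(\ker\Phi+\ker\Phi')$. The index of the first restriction
is that of $\mathcal D_E$. With $\Pi=(1+F_0)/2$, the kernel of $\Phi$ is
parametrized by
\[
\psi(s)=e^{(s-1)D}\Pi\varphi+e^{sD}(1-\Pi)\varphi,\qquad
\varphi\in\mathcal H^{1/2}(M).
\]
In this parametrization $\Phi'$ is the elliptic operator
$(f\Pi+1-\Pi)(1-2\Pi)$, up to a smoothing operator. Thus
$\Ind_G\mathcal D_E=\langle F_0,f\rangle$.

Put $\eta=f^{-1}df$, and let $\rho(s)$ be a smooth function equal to $0$ near
$s=0$ and to $1$ near $s=1$. Then $d+\rho\eta$ is an invariant connection on
$E$, with curvature $d\rho\wedge\eta+(\rho^2-\rho)\eta^2$. The complex
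orientation of $X^\gamma$ is $ds\wedge\alpha\wedge(d\alpha)^r$, and the
integral of $\ch_\gamma(E)$ over the circle is
\[
\sum_{l\ge0}\Bigl(\frac i{2\pi}\Bigr)^{l+1}\frac{\tr(\eta^{2l+1}\gamma)}{l!}
\int_0^1(\rho^2-\rho)^l\,d\rho=\ch_\gamma(f).
\]
The proposition now follows from \eqref{eq:ASS}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Generators of $K_1^G(\Sbar)$}
The kernel of $b_+$ gave the index of a Toeplitz operator. The kernel of
$b_-$ gives the generators. We show that $\Sbar/\cK_+$ has the $K$-theory of
$M$, as is the case for Pimsner's Toeplitz algebra of a vector bundle
\cite{Pi}. Mapping cones are used in a similar way for boundary value
problems in \cite{MSS}.

The Thom isomorphism theorem \cite{At,Se} states that $K_G^*(H^*)$ is a free
$K_G^*(M)$-module on the class
$[\Lambda^{\mathrm{ev}},\Lambda^{\mathrm{odd}},i\cl(\xi)]$.

\begin{proposition}\label{prop:generators}
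The group $K_1^G(\Sbar)$ is generated by the classes $[g]$ and $[\sigma_f]$
of smooth equivariant maps $f,g:M\to GL(W)$.
\end{proposition}

\begin{proof}
The vacuum projection cuts out a full invariant corner $C(M)$ of $\cK_\pm$.
Hence $K_*^G(\cK_\pm)\cong K_G^*(M)$, and the image of $K_1^G(\cK_+)$ in
$K_1^G(\Sbar)$ consists of the classes $[\sigma_f]$. Put $\cT=\Sbar/\cK_+$.
By the exact sequence
\[
K_1^G(\cK_+)\to K_1^G(\Sbar)\to K_1^G(\cT),
\]
it suffices to prove that $C(M)\subset\cT$ induces an isomorphism in
equivariant $K$-theory. This is equivalent to $K_*^G(\cC)=0$ for the mapping
cone
\[
\cC=\{y\in C([0,1],\cT):\ y(0)\in C(M),\ y(1)=0\}.
\]

Identify $H^*$ with its open unit ball bundle, and regard $t\in[0,1]$ as the
radius. Then (H3) gives an exact sequence of $C(M)$-algebras
\[
0\to C_0((0,1),\cK_-)\to\cC\to C_0(H^*)\to0 .
\]
Its connecting map is a $K_G^*(M)$-linear map
\[
\partial:K_G^*(H^*)\to K_*^G(\cK_-)\cong K_G^*(M).
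\]
We show that $\partial$ sends the Thom class to a unit. Then $\partial$ is an
isomorphism, and $K_*^G(\cC)=0$.

The Thom class is represented by the projection
\[
Q(t\xi)=\tfrac12\bigl(1+\epsilon\cos\pi t+i\cl(\xi)\sin\pi t\bigr),
\qquad|\xi|=1,
\]
minus its boundary value, the projection onto $\Lambda^{\mathrm{odd}}$.
By \eqref{eq:beta}, zero is isolated in the spectrum of $\sigma_H(LBL)$.
So $u=\sign\sigma_H(LBL)$, with $\sign0=0$, is defined by continuous
functional calculus. It is invariant and self-adjoint, it anticommutes with
$\epsilon$, and its image on $S^*H$ is $i\cl(\xi)$. Over $\cT$ it satisfies
$u^2=1-p_-$. Thus
\[
\widetilde Q(t)=\tfrac12\bigl(1+\epsilon\cos\pi t+u\sin\pi t\bigr)
\]
is a self-adjoint lift of $Q$, and $\partial$ sends the Thom class to the
class of the loop $\exp(2\pi i\widetilde Q(t))$.

On the range of $1-p_-$ the lift is a projection, so the loop equals $1$
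there. On the range of $p_-$ the lift is the scalar
$\frac12(1+(-1)^n\cos\pi t)$, so the loop winds once around the circle.
Its class is therefore $\pm[p_-]$. By \eqref{eq:kernels} this corresponds to
$\pm[\Lambda^n]\in K_G^0(M)$, which is a unit because $\Lambda^n$ is a line
bundle.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides are homomorphisms $K_1^G(\Sbar)\to\CC$, the right-hand side by
Proposition~\ref{prop:hom}. So it is enough to compare them on the generators
of Proposition~\ref{prop:generators}.

On $[g]$ both sides vanish, since multiplication by $g$ is invertible and
$\chi_\gamma(g)=0$.

On $[\sigma_f]$ the left-hand side is computed by
Propositions~\ref{prop:homotopy} and~\ref{prop:odd}. For the right-hand side,
note that $c_1(H^{1,0})=c_1(H^\gamma)+\sum_jx_j$ on $M^\gamma$. Since
$TM^\gamma=H^\gamma\oplus\RR T$, we also have
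$e^{c_1(H^\gamma)/2}\Ahat(M^\gamma)=\Td(H^\gamma)$.
Proposition~\ref{prop:values} then gives, in cohomology,
\begin{align*}
\frac{\chi_\gamma(\sigma_f)\wedge\Ahat(M^\gamma)}{\Delta_\gamma(N)}
&=\ch_\gamma(f)\wedge\Td(H^\gamma)\wedge
\frac{\prod_je^{(i\vartheta_j+x_j)/2}}{\Delta_\gamma(N)}\\
&=\frac{\ch_\gamma(f)\wedge\Td(H^\gamma)}{\prod_j(1-e^{-i\vartheta_j-x_j})}.
\end{align*}
This is the integrand of Proposition~\ref{prop:odd}.
\end{proof}

\end{document}
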